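\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,tikz}
\usepackage[colorlinks]{hyperref}
\newcommand{\co}{\colon\thinspace}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\title{A short proof of the uniqueness theorem for surface diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A surface diagram describes a closed, oriented, smooth 4-manifold by a cyclically ordered family of curves in a surface. The curves are the vanishing cycles of a map to the 2-sphere with one embedded critical circle. Williams proved that the diagrams of homotopic maps are related by stabilizations, handleslides, multislides and shifts. We give a shorter proof. We assign an equivalence class to each map in a generic homotopy, by resolving the crossings of its critical image, and check that the class never changes.
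\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about maps from a closed, oriented, smooth 4-manifold $M$ to the 2-sphere whose critical set is a single circle, embedded by the map. Williams introduced them in \cite{W1} as \emph{simplified purely wrinkled fibrations} and showed that every homotopy class contains one. The vanishing cycles of such a map form a \emph{surface diagram}, from which $M$ can be recovered. In \cite{W2} he described four moves on surface diagrams, which we recall in Section \ref{moves}, and proved the following theorem. Our purpose is to give a simpler proof of it.

\begin{thm}\label{T}
Let $\alpha_0,\alpha_1\co M\to S^2$ be homotopic simplified purely wrinkled fibrations, with surface diagrams $(\Sigma^0,\Gamma^0)$ and $(\Sigma^1,\Gamma^1)$. Then one can pass from the first diagram to the second, through surface diagrams, by finitely many stabilizations, handleslides, shifts, multislides and inverses of these moves.
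\end{thm}

We begin with earlier work and the standard facts we need, and then outline the proof.

\subsection{Background}
Lekili \cite{L} described the elementary homotopies of wrinkled fibrations. Williams \cite{W1} showed that they connect any two homotopic ones, and Gay and Kirby \cite{GK1} showed that the fibers can be kept connected along the way. To our knowledge the only earlier proof of Theorem \ref{T} is the one in \cite{W2}. It starts from such a homotopy and rebuilds it into a concatenation of four model homotopies. This takes a long series of modifications of the critical surface and of the double curves on it, justified by existence results from \cite{W3}. The effect of the model homotopies on diagrams was computed by Hayano \cite{H} and by Behrens and Hayano \cite{BH}.

We start from the same theorem of Gay and Kirby and use the same moves, but we use no lemma from \cite{W2} or \cite{W3}. Several of our ideas have earlier sources. Cusp merges go back to Levine \cite{Lev}, and our filling operation extends Baykur's flip and slip \cite{B}. Baykur and Saeki \cite{BS} simplify fibrations using only moves that are always possible. The plan of first removing crossings and then uniting circles is that of the existence proof in \cite[Section 3]{W3}, and regions of least genus are raised in \cite{W2} as well. The two local pictures in Section \ref{filling} are relatives of the swallowtail manipulations in \cite[Section 3.2]{W2} and of a trick of Auroux recorded in \cite[Section 3.3]{W2}. Finally, our way of adding cusps combines a substitution like those in \cite[Section 5]{Be} with the familiar device of running a curve over an extra handle.

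\subsection{Critical points}
By a \emph{fibration} we mean a smooth map $f$ from a closed, connected, oriented 4-manifold to $S^2$ with the following properties. Its fibers are connected. Its critical points are indefinite folds and cusps, modeled on
\[(t,x,y,z)\mapsto(t,x^2+y^2-z^2)\quad\text{and}\quad(t,x,y,z)\mapsto(t,x^3-3tx+y^2-z^2).\]
The only multiple points of its critical image are transverse double points of folds, called \emph{crossings}. Fibrations that differ by orientation-preserving diffeomorphisms of source and target are \emph{isomorphic}, and we do not distinguish them.

A \emph{region} is a component of the set of regular values, and its \emph{genus} is that of its fibers. The crossings cut the critical image into \emph{edges}, and the cusps cut the edges into \emph{fold arcs}. The genus increases by one from the \emph{low side} of an edge to its \emph{high side}. A high fiber is obtained from a low one by attaching a tube at two points, the \emph{feet}. The belt circle of the tube is the \emph{vanishing cycle}.

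Cusps point into the low side. The two vanishing cycles at a cusp are \emph{dual}, that is, they meet transversely in one point. At a crossing, one quadrant is high for both branches and one is low for both. The two edges bounding the low quadrant are the \emph{lower edges} of the crossing. In the high quadrant the two vanishing cycles are \emph{disjoint}. For a pair of curves this word will always include the condition that their union does not separate. A \emph{chain} is a sequence of curves in which consecutive ones are dual and all other pairs are disjoint.

A \emph{high disk} is a region that is a disk and lies on the high side of all its edges. A \emph{low disk} is defined in the same way. The crossings in the boundary of such a disk are its \emph{corners}. A \emph{chord} is an embedded arc in a region that joins two fold arcs having this region on their high side.

\subsection{Deformations}\label{deformations}
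We need the following case of a theorem of Gay and Kirby.

\begin{thm}[{\cite[Theorem 1.2]{GK1}}]\label{GK}
Two homotopic fibrations $M\to S^2$ are joined by a \emph{deformation}. This is a homotopy with connected fibers that is an isotopy except at finitely many times, at which a birth, flip, merge or 2-parameter crossing occurs in one direction or the other.
\end{thm}

The local models can be found in \cite{L,GK1}. A \emph{birth} creates a high disk with two cusps and no corners. A \emph{flip} creates, on the high side of a fold arc, a high disk with two cusps and one corner, which we call a \emph{triangle}. A \emph{cusp merge} takes two cusps that face each other along an arc in a region and replaces them by a \emph{neck}, a band on the high side of two fold arcs with dual vanishing cycles. Its inverse is a \emph{fold merge}. Since fibers are connected, a cusp merge is possible along any arc. The result depends on a framed lift of the arc \cite{Lev,BH}. In a \emph{2-parameter crossing}, a cusp passes through a fold, two folds become tangent, or three folds pass through one point.

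The critical image can be moved toward its low side in two ways. First, a cusp can be \emph{pushed} forward along any arc, by lifting the arc to the set of regular points. The push crosses a fold \emph{upward} if it goes from the low side to the high side, and \emph{downward} otherwise. Second, a piece of a fold arc can be pushed across a half-disk starting on its low side, provided its feet extend to two disjoint sections over the half-disk. This attaches a tube to each fiber that is passed. Note that a section never meets a critical point.

Births in a given region, flips at a given point, and upward cusp pushes across one fold along a given arc are unique up to isomorphism. In each case the choices form a connected space, up to a symmetry of the local model. For the push, a lift amounts to a path in the low fiber that does not end at a foot, and any two such paths with the same initial point are homotopic through such paths.

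\subsection{Surface diagrams}
A \emph{simplified purely wrinkled fibration}, or SPWF, is a fibration whose critical set is one circle and which has no crossings. Suppose its high region has genus at least 3. Its \emph{surface diagram} is a high fiber together with the cyclically ordered vanishing cycles, up to isotopy of the curves and orientation-preserving diffeomorphism. The diagram determines the SPWF up to isomorphism \cite{Be,GK2}. We need the local form of this standard fact. In the rest of this subsection all regions have genus at least 2.

\begin{lemma}\label{rigid}\
\begin{enumerate}
\item[(a)] Over a small neighborhood of a cusp, a chord, or a closed high disk, a fibration is determined by its vanishing cycles up to isotopy and diffeomorphism. Any curves that are dual at the cusps and disjoint at the corners can occur.
\item[(b)] Suppose two fibrations have the same critical image over a disk $U$, and that it is one of the following: an arc with one cusp; two disjoint arcs, with at most one cusp each, whose low sides face each other; or two cusp-free arcs forming a low bigon. Then every isomorphism over $\partial U$ extends over $U$.
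\end{enumerate}
\end{lemma}

\begin{proof}
This is the reconstruction argument of \cite{Be,GK2}. For (a), trivialize over the high side so that the vanishing cycle is constant along each fold arc, and attach the local models. In (b), every fold arc either ends on $\partial U$ or is the continuation, through a crossing, of one that does. So all vanishing cycles are determined over $\partial U$. The isomorphism therefore extends over a neighborhood of the critical image and over all regions but the lowest. What remains is a trivial bundle over a disk, with the isomorphism prescribed on its boundary. It extends because the identity component of the diffeomorphism group of the fiber is contractible \cite{EE}.
\end{proof}

\begin{cor}\label{undo}\
\begin{enumerate}
\item A fold merge is possible along a chord whose two cycles are dual.
\item Along a chord whose two cycles are disjoint, the folds can be pushed past each other to form a low bigon. This \emph{pinch} is supported near the two cycles over the chord. It is unique if the bigon has genus at least 2.
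\item A high disk with two corners and one cusp is the result of an upward cusp push, so the cusp can be \emph{retracted}.
\item Every triangle is the result of a flip, so it can be \emph{unflipped}.
\item Let two cusps face each other along an arc. Let $\tau$ be an orientation-preserving diffeomorphism between their high fibers that matches the cycles lying on the same side of the arc and induces the transport along the arc on the low fibers. Then $\tau$ is the transport through the neck of some cusp merge.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), (3) and (4) the configuration of curves is unique up to diffeomorphism \cite[Section 1.3]{FM}, and it is produced by the move to be undone. Apply Lemma \ref{rigid}(a). In (2) we exchange the order of two independent 3-dimensional handles over the chord, and uniqueness is Lemma \ref{rigid}(b). For (5), glue the high fibers by $\tau$ to form a neck. It has the same boundary as the two facing cusps, so its fold merge recovers them by Lemma \ref{rigid}(b).
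\end{proof}

\subsection{Overview of the argument}
We first treat fibrations without crossings. In Section \ref{embedded} we define an equivalence relation on them and show, by repeatedly raising the regions of least genus, that equivalent SPWFs are related by the four moves.

A crossing can be removed by merging two cusps on its lower edges and filling the small region that is cut off. The necessary cusps need not exist. In Section \ref{kinks} we create them by adding a tube to every fiber and running a new vanishing cycle over that tube. This requires a section over a disk containing all critical values. Given such a section, Section \ref{crossings} assigns an equivalence class to any fibration and shows that deformations preserve it. Section \ref{sections} supplies the sections.

The checks are short because our modifications are supported near sets of dimension at most two, which can be made disjoint. Modifications with disjoint supports commute, however their images in $S^2$ overlap.

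\section{Moves and model deformations}\label{moves}
The four moves of \cite[Section 2]{W2} are the changes of diagram caused by four model deformations. Our proof produces these deformations, so we recall their effect on curves only briefly. For a nonseparating curve $c$, let $\Phi_c$ be the homomorphism from its stabilizer in the mapping class group to the mapping class group of the surface compressed along $c$.

\subsection{Handleslide}
Consider a low disk with two corners, one of whose edges, $A$, has no cusps. The feet of $A$ extend over the disk. After a perturbation they miss the feet of the opposite edge, so they extend a little beyond that edge too. Pushing $A$ along them is a \emph{sweep}. It removes both corners and leaves a thin strip on the high side of both edges. If neither edge has a cusp, we say that the sweep \emph{cancels} the bigon.

A \emph{handleslide deformation} is a pinch followed by any cancellation of the new bigon, which must have genus at least 2. We use this term for arbitrary fibrations. In an SPWF, let $a$ and $b$ be the cycles of the chord. The deformation applies an element of $\ker\Phi_a\cap\ker\Phi_b$ to the curves on one side of the chord. This group is generated by the products of Dehn twists $t_ct_a^{-1}t_b^{-1}$, where $a,b,c$ bound a pair of pants \cite[Section 3]{H}. These generators are the handleslide moves.

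\subsection{Stabilization}
Perform two flips on one fold arc of an SPWF. The low region now has two corners. Sweep the short edge between them across it. The result is an SPWF of genus one higher, with four more cusps, and its diagram is computed in \cite{H}. As in \cite{W2}, a birth on a surface bundle also counts as a stabilization, of the empty diagram.

\subsection{Multislide}
Perform a fold merge along a chord with dual cycles $a,b$. This cuts the high region into two disks, with two new cusps facing each other along a short arc. Merge them again along this arc, using any framed lift. The effect is to apply an element of $\ker\Phi_a\cap\ker\Phi_b$ to the curves on one side of the chord. This group is generated by the multislide moves, which drag and twist the punctured torus around $a\cup b$ \cite{BH}.

\subsection{Shift}\label{shift}
Begin with the same fold merge. Slide either end of the short arc along the adjacent fold arc to the next cusp, in the direction of the cyclic order. Merge along the resulting arc, using a lift that runs parallel to that fold arc. The effect on the diagram is computed in \cite[Section 6.2]{BH}.

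\section{Proof of the main theorem}

\subsection{Some notation}
A \emph{spine} is a compact set consisting of finitely many arcs and sections over subsurfaces of $S^2$. Each modification in Section \ref{deformations} is supported in an arbitrarily small neighborhood of a spine. The spine is a point for a birth or flip, an arc for a cusp merge or cusp push, and the two extended feet for a sweep. Shrinking the neighborhood does not change the result. Hence \emph{modifications with disjoint spines commute}.

\begin{lemma}\label{avoid}
Let $\Lambda$ be a spine that misses the critical points at which a flip, cusp merge or sweep starts. Then this modification can be made disjoint from $\Lambda$ without changing its result.
\end{lemma}

\begin{proof}
Points and arcs miss $\Lambda$ after a small perturbation. So do the feet of a sweep, except that they may meet the sections in $\Lambda$ in finitely many points. Join the image of such a point to the far boundary of the swept half-disk by a generic path that crosses the critical image once, from its low side. Drag the foot around the section over this path. The intersection point travels along the path and disappears where the foot or the section ends.

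This homotopy follows a family of arcs, one in each fiber over the path. The family can be continued upward across the fold, because a generic arc misses the two feet of that fold. So the homotopy passes through pairs of disjoint sections, and the result of the sweep does not change.
\end{proof}

\subsection{Filling basins}\label{filling}
In this subsection all regions have genus at least 2.

\begin{df}
A \emph{basin} is a low disk with at most two corners. It is a \emph{lake} if it has no corners and a \emph{monogon} if it has one. To \emph{fill} a basin, perform flips on its boundary until it has two corners. Then push each of its cusps across the opposite edge, along disjoint arcs, and cancel the cusp-free bigons that remain.
\end{df}

Filling removes the corners and leaves a \emph{strip}, whose genus is two more than that of the basin and which contains the triangles made by the flips. The strip of a lake is an \emph{island}, that is, a high disk without corners. It has four more cusps than the lake. The strip of a monogon, its \emph{tip}, is attached to the high quadrant of the former corner.

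A sweep, preceded by the flips, is a filling. To see this, let the swept edge cover the opposite cusps first, with thin fingers. Each finger is a cusp push, by Corollary \ref{undo}(3) and Lemma \ref{rigid}(b). So any basin with at most one corner can be filled by sweeping a short cusp-free arc.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.8,font=\small]
\begin{scope}[xshift=-5cm]
\draw[thick] (-2,1)--(0,.3)--(2,1);
\draw[thick] (-2,-1)--(0,-.3)--(2,-1);
\fill (0,.3) circle (2pt); \fill (0,-.3) circle (2pt);
\node at (-1.4,0) {$m$}; \node at (0,.95) {$m+1$}; \node at (0,-.95) {$m+1$};
\end{scope}
\begin{scope}
\draw[thick] (-2,1)--(0,-1)--(2,1);
\draw[thick] (-2,-1)--(0,1)--(2,-1);
\fill (0,1) circle (2pt); \fill (0,-1) circle (2pt);
\draw[dashed] (-.5,.5)--(.5,-.5); \draw[dashed] (-.5,-.5)--(.5,.5);
\node at (-.78,.75) {$a_1$}; \node at (.78,.75) {$a_2$};
\node at (-.78,-.75) {$b_1$}; \node at (.78,-.75) {$b_2$};
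\node at (-1.7,0) {$m$}; \node at (1.7,0) {$m$};
\end{scope}
\begin{scope}[xshift=5cm]
\draw[thick] (-2,1) .. controls (.2,.4) and (.2,-.4) .. (-2,-1);
\draw[thick] (2,1) .. controls (-.2,.4) and (-.2,-.4) .. (2,-1);
\node at (-1.4,0) {$m$}; \node at (1.4,0) {$m$}; \node at (0,.85) {$m+1$};
\end{scope}
\end{tikzpicture}
\caption{Two facing cusps, the fibration $G$ with its diagonals, and a neck. Dots are cusps, and $m$ and $m+1$ are genera.}\label{fig}
\end{figure}

\begin{lemma}\label{diag}
Let $G$ be a fibration over a disk whose critical image forms a high bigon with one cusp on each side. Call the two chords in Figure \ref{fig} its \emph{diagonals}.
\begin{enumerate}
\item[(i)] If the cycles of a diagonal are disjoint, then $G$ is obtained from two facing cusps by pushing each across the opposite arc and canceling the bigon between them. The two diagonals correspond to the two orders in which the pushes can lie from left to right.
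\item[(ii)] If the cycles of a diagonal are dual, then $G$ is obtained from a neck by a flip on each side and a cusp merge joining the two triangles.
\item[(iii)] If one diagonal is as in (i) and the other is as in (ii), then the neck is a cusp merge of the facing cusps. Every cusp merge arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), pinch along the diagonal and retract the cusp in each half. For (ii), perform a fold merge along the diagonal and unflip the two triangles.

In (iii) the two results agree over the boundary of the disk. Reading the cycles along the boundary shows that the two sides of the neck are dual. Its fold merge is isomorphic to the facing cusps, relative to the boundary, by Lemma \ref{rigid}(b). Conversely, a fibration $G$ as in (iii) exists: let $a_1,a_2,b_1,b_2$ be a chain. Since all necks of a given genus are isomorphic, every neck comes from such a $G$.
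\end{proof}

\begin{lemma}\label{fill}
Any two fillings of a basin are related by handleslide deformations along chords across the strip.
\end{lemma}

\begin{proof}
First fix the flips. The arcs along which the cusps are pushed are determined up to isotopy by their order from one corner to the other. For a fixed order the pushes are unique, and two cancellations of a bigon differ by a handleslide deformation by definition. To change the order it is enough to exchange adjacent cusps on opposite edges. Push these two cusps through each other along disjoint lifts. This gives a high bigon $G$ in which both diagonals have disjoint cycles. By Lemmas \ref{diag}(i) and \ref{rigid}(b), it is part of a filling for either order.

It remains to move a flip past a cusp. Consider a high disk with one corner and three cusps whose cycles form a chain $c_1,c_2,c_3,c_4$, with the corner between $c_4$ and $c_1$. Pinch along the chord from $c_2$ to $c_4$, retract the cusp of one half, and unflip the other half. What remains is an arc with one cusp. So the disk arises from such an arc by a flip on one side of the cusp, a push of the cusp across the other lower edge of the new corner, and a cancellation. The chord from $c_1$ to $c_3$ gives the same description with the flip on the other side.

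By Lemma \ref{rigid} the two arcs obtained are isomorphic relative to the boundary, and every arc with one cusp occurs. So the two positions of the flip have a filling in common.
\end{proof}

\begin{lemma}\label{split}
Suppose a cusp merge splits a basin into two basins with at most one corner each. Then some filling of the old basin is obtained from some fillings of the new ones by a cusp merge joining their strips.
\end{lemma}

\begin{proof}
Perform flips so that there is exactly one corner on each side of the merging arc. Replace a neighborhood of the arc by the fibration $G$ of Lemma \ref{diag}(iii), and fill the two bigons to its left and right. By (i) this is a filling of the old basin. By (ii) it is obtained by filling the two new basins and performing one cusp merge.
\end{proof}

\subsection{Fibrations without crossings}\label{embedded}
\begin{df}
A fibration is \emph{good} if it has critical points but no crossings, every critical circle has at least three cusps, and every region has genus at least 2. A chord is \emph{peripheral} if both its ends lie on one circle $C$, it cuts a disk $P$ off its region, and $C$ has a cusp outside $P$. We write $f\approx f'$ if $f$ and $f'$ are connected through good fibrations by the following moves and their inverses:
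\begin{enumerate}
\item[(M)] a cusp merge;
\item[(F)] the filling of a lake;
\item[(H)] a handleslide deformation along a peripheral chord.
\end{enumerate}
\end{df}

Let $R$ be a region of a good fibration that lies on the low side of all its boundary circles. A \emph{joining} of $R$ is a sequence of cusp merges in $R$, each between different circles, that turns $R$ into a lake. Two arcs between cusps are \emph{neighbors} if they are isotopic, or differ by sliding one end along a fold arc to the next cusp.

\begin{lemma}\label{join}
Any two joinings of $R$ are related by reordering commuting merges and by replacing the last merge with a merge along a neighboring arc.
\end{lemma}

\begin{proof}
We use induction on the number of boundary circles. In an annulus, any two arcs between the circles are linked by a sequence of neighbors. Suppose there are at least three circles. By induction, joinings with the same first merge are related. Call two merges \emph{compatible} if their arcs are disjoint, endpoints included, and do not connect the same two circles. Compatible merges can be taken as the first two steps of a joining, in either order. So it is enough to link any two merges by a sequence of compatible ones.

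Two merges along neighboring arcs are both compatible with a merge from a third circle to an unused cusp. Hence only the isotopy class of the arc matters, with its ends free to move along the circles. Disjoint classes that connect different pairs of circles have compatible representatives. Disjoint classes that connect the same pair are both disjoint from an arc that starts on a third circle.

Finally, suppose arcs $\beta$ and $\gamma$ intersect. Follow $\beta$ from one end until it first meets $\gamma$, and then follow $\gamma$ to an end that is not on the starting circle. The new arc can be pushed off $\gamma$, and it meets $\beta$ fewer times than $\gamma$ does. So any two classes are linked by a sequence of disjoint ones.
\end{proof}

\begin{prop}\label{emb}
If $h\approx h'$ are good SPWFs, then their surface diagrams are related by the moves of Theorem \ref{T}.
\end{prop}

\begin{proof}
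Take a sequence of good fibrations connecting $h$ to $h'$. Let $m$ and $n$ be the least and greatest genus in it, not counting the bigons inside handleslides. A region of genus $m$ lies on the low side of all its boundary circles. To \emph{raise} a member of the sequence, choose a joining of each region of genus $m$ and fill the resulting lakes. The result is good, and its genera lie between $m+1$ and $\max(n,m+2)$. By an \emph{island move} we mean a move (H) across one of the new islands, or a move (M) joining two of them.

\emph{Step 1. Any two ways of raising a fibration are related by island moves.} By Lemma \ref{fill} the choice of fillings does not matter. By Lemma \ref{join} it is enough to compare two merges across an annulus along neighboring arcs $\beta$ and $\beta'$. Each circle has at least three cusps, so there is a third arc $\gamma$ across the annulus that is disjoint from both. Merging along both $\beta$ and $\gamma$ gives two lakes. By Lemmas \ref{split} and \ref{fill}, filling them gives the same result, up to island moves, as merging along only one of the two arcs and filling. The same holds for $\beta'$ and $\gamma$.

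\emph{Step 2. Consecutive members of the sequence remain connected after raising.} There are four cases for the move from $f$ to $f'$.

(a) The move takes place away from the regions of genus $m$. Then it commutes with raising.

(b) The move fills a lake of genus $m$, or merges two different circles across a region of genus $m$. Then it can be taken as the first step in raising $f$.

(c) The move merges a circle with itself across a region $R$ of genus $m$. This cuts $R$ in two, and joinings of the two parts together form a joining of $R$. The given merge splits the resulting lake, so Lemma \ref{split} provides an island move.

(d) The move is (H), and its circle $C$ has a region $R$ of genus $m$ on its low side. Let $P$ be the disk cut off by the chord. Join the other boundary circles of $R$ to one another and then to a cusp of $C$ outside $P$. These merges commute with the handleslide, so we may assume that $R$ is a lake.

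Trivialize over $P$ so that the vanishing cycles are constant along its fold arcs. Two constant sections that miss these cycles extend over a neighborhood of $P$. The pinch misses them, and by Lemma \ref{avoid} we may assume that the cancellation does too. Perform two flips on a fold arc of $C$ outside $P$. Extend the feet of the short arc between them over the lake, so that they agree with the chosen sections near $P$. Now push the short arc across the lake, a collar of its boundary, and the neighborhood of $P$. Up to isotopy this is a sweep, both before and after the handleslide, and it commutes with the handleslide. So the raised fibrations differ by an island move.

\emph{Step 3.} Steps 1 and 2 give a new sequence whose least genus is greater than $m$. If an end of the sequence is raised at all, we raise it by a stabilization. After finitely many rounds we have $n=m+1$, and we raise once more. Case (a) does not occur in this last round. So in the final sequence every member consists of islands in a single low region, and all moves are island moves.

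In each member choose a joining of the low region. This gives an SPWF. By Lemma \ref{join}, different choices are related by changing the last merge. If its arc does not change, this is a multislide. If one end slides, then one of the two arcs is obtained from the other as in Section \ref{shift}. The two results then differ by a shift or its inverse, together with a multislide. Finally, a merge of two islands can be taken as the first step of a joining, and a handleslide commutes with a joining.
\end{proof}

\subsection{Adding cusps}\label{kinks}
Let $f$ be any fibration. Suppose we are given a regular value $\infty$, the \emph{pole}, and two disjoint sections over $S^2\setminus\{\infty\}$ that are constant along rays near $\infty$ in some trivialization. Let $p$ be a point of a fold arc with vanishing cycle $a$. In the fiber over $p$, choose an embedded arc $\eta$ that joins the two sections and passes through the critical point from one half of the double cone to the other. Such an arc exists because the low fiber is connected. We modify $f$ by cutting and pasting, in three steps.
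\begin{enumerate}
\item Outside a small disk around $\infty$, attach a tube to every fiber, with the two sections as feet. Let $e$ be its belt circle. Compress the tube along the boundary of the disk, so that the disk becomes a lake without cusps.
\item Fill this lake by a sweep. We call the resulting island, which has four cusps, the \emph{rim}.
\item On the high side of $p$, the arc $\eta$ closes up over the new tube to a curve $x$ that is dual to both $a$ and $e$. Near $a\cup x$, replace the fold arc through $p$ by an arc with two cusps and cycles $a,x,a$. The new piece is the double of the cusp model across a line transverse to its $x$-arc, so it has the same boundary as the old piece.
\end{enumerate}
We call this modification a \emph{kink} and write the result as $Kf$. It raises every genus by at least one and adds two cusps at $p$. Its spine consists of the two sections, the arc $\eta$, and a graph in the fiber over the pole. We do not need to know in advance that it preserves the total space.

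\begin{prop}\label{kink}
If $f$ is good, then $Kf\approx f$.
\end{prop}

\begin{proof}
Raise $f$ repeatedly, as in the proof of Proposition \ref{emb}, until it is an SPWF $h$. Raise it once more if necessary, so that the pole lies in the low region of $h$. Do every filling by sweeping a short arc that does not contain $p$, and use Lemma \ref{avoid} to keep all merges and sweeps off the spine of $K$. Then $K$ can be applied at every stage.

A merge in $f$ gives a merge in $Kf$. Filling a lake of $f$ that does not contain the pole fills a lake of $Kf$. If the lake contains the pole, then in $Kf$ it contains the rim. In that case merge the rim with a cusp on the boundary of the lake, and keep the sweep off the spine of this merge as well. The sweep then fills a lake of the merged fibration, and afterwards we undo the merge. Thus $f\approx h$ and $Kf\approx Kh$. It remains to show that $Kh\approx h$.

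The fibration $Kh$ has two islands, the rim and a large island with fiber $\Sigma^+$ and cycles $\ldots,a,x,a,\ldots$. All these cycles except $x$ are disjoint from $e$, and they become the cycles of $h$ when $e$ is compressed. The curves $a,x,e$ form a chain. The rim has cycles $u,y,v,y'$, where $u$ belongs to the swept arc, which is its outer side, and $v$ belongs to the original circle. So $u,y,v$ is a chain, and $v$ becomes $e$ when $u$ is compressed.

Join the cusp $(u,y)$ to a cusp $(a,x)$ by an arc that leaves the rim along its outer side. Of the two cusps $(a,x)$, use the one that puts $u$ and $a$ on the same side of the arc. Transport along the arc is a diffeomorphism from $\Sigma^+$ compressed along $a$ to the fiber of the rim compressed along $u$, and it carries $e$ to $v$. In these two surfaces, $x$ and $y$ are arcs that join the feet and cross $e$ and $v$, respectively, exactly once. Any two arcs crossing a curve once are related by an ambient isotopy that preserves the curve. So the transport lifts to a diffeomorphism $\tau$ that carries $(a,x,e)$ to $(u,y,v)$. By Corollary \ref{undo}(5), a cusp merge turns $Kh$ into an SPWF $h^+$ with cycles
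\[\ldots,\ a,\ x,\ e,\ y',\ a,\ \ldots,\]
where the segment $x,e,y'$ may appear reversed.

In $h^+$ the curve $e$ is disjoint from every cycle other than $x$ and $y'$. Pinch along chords from the arc $e$ to each of the arcs carrying these disjoint cycles. This cuts the high region into two triangles and a number of bigons with one cusp each. Retract the cusps and unflip the triangles. The result is an SPWF whose lake has $h^+$ as a filling. Its diagram is obtained by deleting $x,e,y'$, identifying the two copies of $a$, and compressing along $e$. This is the diagram of $h$, so $Kh\approx h^+\approx h$.
\end{proof}

\subsection{Resolving crossings}\label{crossings}
From now on all fibrations have critical points. A \emph{spanning section} of $f$ is a section $\Delta$ over a closed disk $D$ that contains every critical value in its interior.

Two parallel copies of $\Delta$ extend radially to the complement of a pole outside $D$. If a given spine misses $\Delta$, then these copies meet it only outside $D$, and the intersections can be slid into the pole as in Lemma \ref{avoid}. So we can kink any fold arc as often as we like, while avoiding $\Delta$ and any given spine that misses $\Delta$. After a kink, $\Delta$ extends to a spanning section of the new fibration: choose a section near the pole that misses the spine, and connect it to $\Delta$ along an arc.

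\begin{df}
A \emph{resolution} of $(f,\Delta)$ is obtained in three steps.
\begin{enumerate}
\item Perform a sequence of kinks that miss $\Delta$, after which every region has genus at least 2.
\item For each crossing, merge two cusps on its lower edges along an arc that cuts off a monogon inside $D$. The arcs are disjoint, except that one arc may serve two crossings.
\item Fill the monogons.
\end{enumerate}
We require that the result is good and that no tip carries all the cusps of its circle.
\end{df}

Resolutions exist, since kinks provide as many cusps as we need.

\begin{lemma}\label{welldef}
Any two resolutions of $(f,\Delta)$ are equivalent. Call their class $\Psi(f,\Delta)$. If $\Delta$ and $\Delta'$ are disjoint spanning sections, then $\Psi(f,\Delta)=\Psi(f,\Delta')$.
\end{lemma}

\begin{proof}
Write a resolution as $\sigma\mu Kf$, where $K$ stands for the kinks, $\mu$ for the merges and $\sigma$ for the fillings. Chords across a tip are peripheral, so by Lemma \ref{fill} the class does not depend on $\sigma$.

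Choose a second resolution $\sigma'\mu'K'f$ as follows. The kinks $K'$ have poles outside $D$ and spines disjoint from those of $K$. The new monogons are so small that they lie inside the old ones and contain no kink of $K$. Given two resolutions, one such choice serves for both. So it is enough to show that $\sigma\mu Kf\approx\sigma'\mu'K'f$.

Take $\sigma$ and $\sigma'$ to be sweeps of short arcs that contain no kinks. By Lemma \ref{avoid} we may assume that $\mu$ and $\sigma$ commute with $K'$, and that $\mu'$ and $\sigma'$ commute with $K$. By Proposition \ref{kink} we may add further kinks to $K$, so that all fibrations below are good and all chords across tips are peripheral. Then
\[\sigma\mu Kf\ \approx\ \sigma\mu K'Kf\ \approx\ \sigma'\mu'\mu K'Kf\ \approx\ \sigma'\mu'K'Kf\ \approx\ \sigma'\mu'K'f.\]
The first and last equivalences are Proposition \ref{kink}, and the third undoes the merges $\mu$. For the second, note that each arc of $\mu'$ splits an old monogon into a small monogon and a lake. Fill the lake, and apply Lemmas \ref{split} and \ref{fill}.

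For the last claim, choose a resolution with small monogons whose kinks miss both sections.
\end{proof}

It follows that $\Psi(f,\Delta)$ does not change if we extend $\Delta$, perform a kink that misses $\Delta$, or resolve one crossing away from $\Delta$. In each case a suitable resolution of the new pair is also a resolution of the old one.

\begin{prop}\label{invariance}
If $\Delta$ is a spanning section of every map $f_t$ in a deformation, then $\Psi(f_t,\Delta)$ is constant.
\end{prop}

\begin{proof}
We compare the fibrations $f$ and $f'$ on the two sides of an elementary move. The move is supported in small balls that miss $\Delta$. Kinks that miss these balls can be added to both sides. So we may assume that all genera are at least 2 and that there are enough cusps for the fibrations below to be good after resolution. Crossings not involved in the move are resolved in the same way on both sides, and we do not mention them.

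(1) \emph{Cusp merge.} The resolutions differ by the same merge.

(2) \emph{Flip.} Merge two cusps, one on each side of the flip, along an arc parallel to the edge. In $f$ this cuts off a lake, and in $f'$ it cuts off a monogon. Filling the monogon resolves the new crossing, and together with the flip it is a filling of the lake. So the resolutions differ by a move (M) and a move (F).

(3) \emph{Upward cusp push.} Let a cusp on an edge $A$ be pushed across an edge $B$. Merge a cusp of $A$ with a cusp of $B$ on the left of the push, and again on its right. In $f$ this cuts off a lake, and in $f'$ it cuts off two monogons. Filling the monogons resolves the new crossings, and together with the push it is a filling of the lake.

(4) \emph{Birth and downward cusp push.} Near an arc transverse to the fibers, possibly starting at a cusp, the map has the form $(t,x^3-3\lambda(t)x+y^2-z^2)$. Births, merges and pushes along the arc all consist in changing $\lambda$, and the result depends only on the set where $\lambda>0$.

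So a birth is the same as pushing a cusp to the place of birth, cutting off its end by a fold merge, and retracting the rest. Take the cusp from a kink on an edge of the region where the birth occurs. It reaches that region either directly or by turning around and crossing its own edge upward. Thus births follow from (1) and (3). In the same way, a downward push is a birth on the low side of the fold, followed by an upward push of the new cusp that faces the old one, and then a cusp merge.

In the remaining moves, two or three fold points lie in one fiber. Over a small disk $U$ they lie in disjoint pieces $X_1,X_2$ and possibly $X_3$, whose complement is a product $F\times U$ with $F$ connected. The move composes $f$, on $X_1$ only, with an isotopy of $U$ supported in its interior. Any other isotopy that takes the critical image of $X_1$ to the same position gives the same result. Let $A$ and $B$ be the critical images of $X_1$ and $X_2$, with cycles $a$ and $b$.

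(5) \emph{Tangency with a low bigon.} Let $f$ contain the bigon. Kink $A$ in the left half of the bigon, with new curve $x$, and kink $B$ in the right half, with new curve $y$. Choose the two arcs $\eta$ so that the first misses $X_2$, the second misses $X_1$, and their projections to $F$ cross once. Over the left half, count the first kink as part of $X_1$. Over the right half, count the second as part of $X_2$.

Now move $A$ vertically, so that the four cusps cross first. This shows that the kinked $f'$ is a filling of the bigon in the kinked $f$. The two inner cusps and the cancellation between them form a high bigon $G$, with cycles $x,a$ on one side and $b,y$ on the other. One diagonal has the disjoint cycles $a,b$, and the other has the dual cycles $x,y$. By Lemma \ref{diag}, $f'$ is obtained from $f$ by merging the inner cusps, filling the two resulting monogons, and performing one more cusp merge. So the resolutions differ by a move (M).

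(6) \emph{Other tangencies.} Here the bigon is created by pushing a finger of $A$ toward its low side, across $B$. Kink $A$ next to the point of tangency, missing $X_2$, and count the kink as part of $X_1$. We then move $A$ by a different isotopy.

Suppose the finger crosses $B$ downward. Push the nearer cusp of the kink across $B$, turn it toward the other cusp, and push it back across $B$. Cancel the low bigon between the two passes. What remains beyond $B$ is a cusp-free finger of the original fold arc, as required.

Suppose the finger crosses $B$ upward. Start from the final position, push the nearer cusp across $B$, cancel the low bigon between it and the finger, and retract the cusp. This reaches the initial position. Both routes use only the moves in (3)--(5).

(7) \emph{Triple point.} The fibers of the complement of $X_1$ are connected. So the crossing of $X_2$ with $X_3$ can be resolved in this complement, in the same way for $f$ and $f'$. After that there is no crossing for $A$ to pass, and its motion consists of the moves in (3)--(6).
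\end{proof}

\subsection{Producing sections}\label{sections}
A \emph{finger move} pushes a short piece of a fold arc toward its low side, along an embedded arc in $S^2$. It is always possible, since the feet need only be lifted along the arc. Its spine is an arc.

\begin{lemma}\label{section}
Let $f$ be any map in a deformation, and let $\Delta_1,\ldots,\Delta_r$ be spanning sections of $f$, where $r\geq0$. After the $\Delta_i$ are extended over large enough disks, there are finger moves that preserve them as spanning sections and produce a further spanning section disjoint from all of them.
\end{lemma}

\begin{proof}
Extend each $\Delta_i$ radially to the complement of a point $\infty_i$. The regular points of each fiber form a connected set, so $f$ has a section over any embedded graph, and hence over a neighborhood of it. Apply this to a connected graph containing the critical image, and extend radially over each complementary disk minus its center. This gives a section $\Delta$ over the complement of finitely many regular values. Generically it meets the $\Delta_i$ in finitely many points.

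Choose an embedded arc $\gamma$ that passes through the centers and through the images of these points. Let it miss the points $\infty_i$ and meet the critical image transversely, in ordinary fold values. At each intersection perform a finger move along $\gamma$, toward the low side, and continue it just past the end of $\gamma$. The spines are arcs in the 3-manifold lying over $\gamma$. The closures of $\Delta$ and the $\Delta_i$ meet this 3-manifold in one-dimensional sets. So the spines can be chosen disjoint from all these sections and from each other.

After the finger moves, $\gamma$ consists of regular values. The restriction of $\Delta$ to the complement of a thin neighborhood of $\gamma$ is the required section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
We first remove the dependence of $\Psi$ on the section. Given two spanning sections of $f$, Lemma \ref{section} provides finger moves and a third section disjoint from both. By Proposition \ref{invariance} and Lemma \ref{welldef}, the two sections give the same class, which we write as $\Psi(f)$. Any finger moves can be perturbed to miss a given spanning section, once it has been extended over a large enough disk. So they preserve both the existence of a spanning section and the class $\Psi$.

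For an arbitrary fibration $f$, perform finger moves that produce a spanning section, and define $\Psi(f)$ to be the class of the result. Two such systems of finger moves can be perturbed to have disjoint spines, so they commute. By the previous paragraph, each gives the same class as the two together. Thus $\Psi(f)$ is well defined.

Next, $\Psi$ is constant along any deformation. At the moment of an elementary move, apply Lemma \ref{section} with $r=0$. The finger moves and the section miss the small balls that support the move. So they persist at nearby times, and Proposition \ref{invariance} applies.

Finally, stabilize $\alpha_0$ and $\alpha_1$ until they are good. They are still homotopic, so Theorem \ref{GK} joins them by a deformation. If it passes through a map without critical points, then the fibrations just before and just after are both births on that map. They are isomorphic, and we skip this part of the deformation. Hence $\Psi(\alpha_0)=\Psi(\alpha_1)$.

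Each $\alpha_i$ has a spanning section, obtained by extending a constant section over the high region that misses the vanishing cycles. Since $\alpha_i$ is good, it is its own resolution. Therefore $\alpha_0\approx\alpha_1$, and the theorem follows from Proposition \ref{emb}.
\end{proof}

\end{document}
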